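\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Waf}{W_{\rm af}}
\newcommand{\Gsc}{G_{\rm sc}}
\newcommand{\Tsc}{T_{\rm sc}}

\begin{document}

\title{On parahoric subgroups and the Kottwitz homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}
{\footnotesize We give a short direct proof of the theorem of Haines and
Rapoport that a parahoric subgroup is the fixer of a facet in the kernel of
the Kottwitz homomorphism. All reductive groups are treated at once, and
neither the case of tori nor the simply connected case is assumed.}

\bigskip

Throughout, $L$ is a field which is strictly henselian for a normalized
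discrete valuation $v$, with valuation ring $O_L$, uniformizer $\varpi$ and
absolute Galois group $I$. For a connected reductive $L$-group $G$, let
$\pi_1(G)$ be the quotient of the cocharacter lattice by the coroot lattice,
and let
\[
\kappa_G : G(L) \longrightarrow \pi_1(G)_I = X^\ast(\hat Z(G)^I)
\]
be the Kottwitz homomorphism (\cite{Ko}, \S 7), with kernel $G(L)_1$. We use
only three of its properties: it is functorial in $G$, it is surjective when
$G$ is a torus, and $\kappa_{\Gm}=v$. These properties force the residue field
of $L$ to be perfect (Remark \ref{perfect}). Hence, by Steinberg's theorem, $G$
is quasi-split and $H^1(L,Q)=0$ for every torus $Q$; see \cite{P}, 1.7.

\begin{Definition}
Let $\Omega$ be a non-empty bounded subset of an apartment in the building
$\mathcal B$ of the adjoint group, for instance a facet. Put
\[
K_\Omega=\Fix(\Omega)\cap G(L)_1, \qquad
P^\circ_\Omega=\mathcal G^\circ_\Omega(O_L).
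\]
Here $\Fix(\Omega)$ is the pointwise fixer in $G(L)$, and
$\mathcal G^\circ_\Omega$ is the Bruhat--Tits group scheme of $\Omega$ with
connected fibers (\cite{BTII}, 4.6).
\end{Definition}

Haines and Rapoport show that these two groups are equal (\cite{HR},
Proposition 3 and Remark 4). They quote the case of tori from \cite{R} and the
simply connected case from \cite{BTII}, 4.6.32. They then pass to groups with
simply connected derived group, and from there to all groups by a
$z$-extension. Both passages rest on a surjectivity statement for connected
N\'eron models (\cite{BLR}, 9.6, Lemma 2). In the book of Kaletha and Prasad the
result is obtained by combining a connectedness theorem with a separate
determination of $G(L)_1$ (\cite{KP}, 8.3.13 and 11.5.4).

The proof below makes no reduction to special groups. We show that the part of
$G(L)_1$ which normalizes a maximal split torus acts on the apartment through a
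reflection group, and the equality follows at once. No $z$-extension, Tits
system, connectedness theorem or exactness property of N\'eron models is needed.

\medskip

Let $S$ be a maximal split torus whose apartment $\mathcal A$ contains $\Omega$.
Write $T$ for its centralizer, which is a maximal torus, $N$ for its normalizer,
and $U_a$ for the relative root groups. Let $\varphi:\Gsc\to G$ be the simply
connected cover of the derived group, and $\Tsc=\varphi^{-1}(T)$. Let
$\mathcal T^\circ$ be the identity component of the lft N\'eron model
$\mathcal T$ of $T$. From Bruhat--Tits theory we take only the following facts,
which belong to the construction of $\mathcal B$ and of
$\mathcal G^\circ_\Omega$.

\smallskip

(i) (\cite{T}, 1.2.) The apartment $\mathcal A$ is an affine space under
$V=X_\ast(T_{\rm ad})_I\otimes\mathbb R$. The group $N(L)$ acts on it by a
homomorphism $\nu$, whose linear part has kernel $T(L)$. An element $t\in T(L)$
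translates by the vector on which each $L$-rational character $\chi$ of
$T_{\rm ad}$ takes the value $-v(\chi(t))$. By functoriality of $\kappa$, this
means that
\begin{equation}\label{transl}
\nu(t)\ \text{ is translation by the image of } -\kappa_T(t) \text{ in } V .
\end{equation}

(ii) (\cite{T}, 1.4 and 2.1.) For $1\neq u\in U_a(L)$ there is a unique element
$m(u)=u'uu''$ of $N(L)$ with $u',u''\in U_{-a}(L)$. It acts on $\mathcal A$ as
the reflection in a hyperplane $H_u$, called a wall, and $u,u',u''$ fix $H_u$
pointwise. The $m(u)$ generate $N(L)$ modulo $T(L)$. We write $\Waf$ for the
group generated by the reflections $\nu(m(u))$. It permutes the walls and acts
properly on $\mathcal A$.

\smallskip

(iii) (\cite{BTI}, 7.1.8 and 7.4.4; \cite{BTII}, 4.6.3 and 4.6.7.) Let
$U_\Omega$ be the group generated by those elements of the $U_a(L)$ which fix
$\Omega$. Then
\[
\Fix(\Omega)\subset U_\Omega\cdot N(L), \qquad
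P^\circ_\Omega=\mathcal T^\circ(O_L)\cdot U_\Omega .
\]

\begin{prop}\label{main}
For every $\Omega$ as above, and in particular for every facet,
$P^\circ_\Omega=K_\Omega$.
\end{prop}

\begin{proof}
We use two facts which do not involve the building and are proved independently
below: $\mathcal T^\circ(O_L)=T(L)_1$ (Lemma \ref{torus}), and every element of
$\varphi(\Tsc(L))$ is a product of elements $m(u)$ (Lemma \ref{rankone}).

\smallskip

a) {\it We have $P^\circ_\Omega\subset K_\Omega$.} The root groups lift to
$\Gsc$, and $\pi_1(\Gsc)=0$. So $G(L)_1$ contains every $U_a(L)$, hence also
$U_\Omega$ and every $m(u)$. The group $\mathcal T^\circ(O_L)=T(L)_1$ lies in
$G(L)_1$ by functoriality, and it fixes $\mathcal A$ by (\ref{transl}). Now
apply (iii).

\smallskip

b) {\it Let $n\in N(L)\cap G(L)_1$. Then $\nu(n)\in\Waf$, and if $\nu(n)=1$ then
$n\in T(L)_1$.} For the first assertion we may multiply $n$ by elements $m(u)$
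and so assume $n\in T(L)$. For the second, $n\in T(L)$ holds by (i). The sequence
\[
X_\ast(\Tsc)_I\longrightarrow X_\ast(T)_I\longrightarrow\pi_1(G)_I
\longrightarrow 0
\]
is exact and $\kappa_{\Tsc}$ is surjective. So there is $s\in\Tsc(L)$ with
\[
\kappa_T(n)=\varphi_\ast\kappa_{\Tsc}(s)=\kappa_T(\varphi(s)).
\]
By (\ref{transl}) we get $\nu(n)=\nu(\varphi(s))$, which lies in $\Waf$ by Lemma
\ref{rankone}. The simple coroots form a basis of $X_\ast(\Tsc)$ permuted by
$I$. Thus $X_\ast(\Tsc)_I$ is torsion-free and injects into
$X_\ast(\Tsc)_I\otimes\mathbb R=V$. If $\nu(n)=1$, then (\ref{transl}) gives
$\kappa_{\Tsc}(s)=0$, and so $\kappa_T(n)=0$.

\smallskip

c) {\it We have $K_\Omega\subset P^\circ_\Omega$.} Let $g\in K_\Omega$. By a) we
are free to multiply $g$ by elements of $U_\Omega$, so by (iii) we may assume
$g\in N(L)$. By b), $\nu(g)$ is an element of $\Waf$ which fixes $\Omega$. In a
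properly acting reflection group, the pointwise fixer of a non-empty set is
generated by the reflections in the walls containing that set (\cite{Bou}, V,
\S 3.3, Proposition 2). If $H_u\supset\Omega$, then $m(u)\in U_\Omega$ by (ii).
We may therefore assume $\nu(g)=1$. Then b) gives
$g\in T(L)_1=\mathcal T^\circ(O_L)\subset P^\circ_\Omega$.
\end{proof}

The first of the two lemmas is the case of tori, which \cite{HR} takes from
\cite{R}. We prove it by looking at the divisor of a single function.

\begin{lemma}\label{torus}
For every $L$-torus $T$ we have $\mathcal T^\circ(O_L)=T(L)_1$.
\end{lemma}

\begin{proof}
a) For the inclusion ``$\subset$'' it is enough, since $X_\ast(T)_I$ is finitely
generated, to show that $\psi\circ\kappa_T$ vanishes on $\mathcal T^\circ(O_L)$
for every $e\geq 1$ and every homomorphism $\psi:X_\ast(T)_I\to\mathbb Z/e$. Let
$T'$ be the torus with
\[
X_\ast(T')=\{(\lambda,j)\in X_\ast(T)\times\mathbb Z \ :\
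\psi(\lambda)\equiv j \bmod e\}.
\]
The two projections define a surjection $f:T'\to T$ with kernel $\Gm$ and a
character $\chi:T'\to\Gm$. By functoriality,
\begin{equation}\label{congr}
\psi(\kappa_T(f(y)))\equiv v(\chi(y)) \bmod e, \qquad y\in T'(L).
\end{equation}
The scheme $\mathcal T^\circ$ is regular, so every line bundle on its generic
fiber extends to it: take the closure of a divisor. Hence $f$ extends to a
$\Gm$-torsor $\mathcal X\to\mathcal T^\circ$. The scheme $\mathcal X$ is smooth
over $O_L$, and its special fiber ${\rm div}(\varpi)$ is irreducible. As $\chi$
is invertible on the generic fiber, it equals $\varpi^r$ times a unit of
$\mathcal X$, for some $r\in\mathbb Z$. So $v(\chi(y))=r$ for all
$y\in\mathcal X(O_L)$. Since $O_L$ is local, every point of
$\mathcal T^\circ(O_L)$ lifts to $\mathcal X(O_L)$. By (\ref{congr}) the
homomorphism $\psi\circ\kappa_T$ is constant on $\mathcal T^\circ(O_L)$, hence
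zero there.

\smallskip

b) For ``$\supset$'', let $E/L$ be a finite Galois extension splitting $T$.
Writing $X_\ast(T)$ as a quotient of a free
$\mathbb Z[{\rm Gal}(E/L)]$-module gives an exact sequence of tori
$1\to Q\to R\to T\to 1$ with $R=({\rm Res}_{E/L}\Gm)^h$. Let $t\in T(L)_1$. As
$H^1(L,Q)=0$, it lifts to some $y\in R(L)$. Then $\kappa_R(y)$ comes from
$X_\ast(Q)_I=\kappa_Q(Q(L))$, so we can choose $y$ with $\kappa_R(y)=0$. The
norms of the coordinates of $y$ then have valuation zero. Thus $y$ is an
$O_L$-point of $\mathcal R=({\rm Res}_{O_E/O_L}\Gm)^h$, which is smooth with
connected fibers. By the N\'eron mapping property, $R\to T$ extends to a
homomorphism $\mathcal R\to\mathcal T$, and this factors through
$\mathcal T^\circ$. Hence $t\in\mathcal T^\circ(O_L)$.
\end{proof}

\begin{lemma}\label{rankone}
Every element of $\varphi(\Tsc(L))$ is a product of elements $m(u)$.
\end{lemma}

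\begin{proof}
We may assume $G=\Gsc$. For a simple relative root $a$, let $G_a$ be generated by
$U_a$ and $U_{-a}$. Since the simple coroots form a basis of $X_\ast(T)$, the
torus $T$ is the product of the tori $T\cap G_a$. The group $G_a(L)$ is
${\rm SL}_2(E)$ or ${\rm SU}_3(E/E_0)$, for finite separable extensions of $L$,
with $T\cap G_a$ diagonal and $U_{\pm a}$ upper and lower unitriangular
(\cite{BTII}, 4.1.4). In both cases a diagonal element is determined by its upper
left entry $d\in E^\times$.

Every $d\in E^\times$ is the upper right entry of some $u_d\in U_a(L)$. For
${\rm SL}_2$ this is clear. For ${\rm SU}_3$ the group $U_a(L)$ consists of the
matrices
\[
\begin{pmatrix}1&-\bar c&d\\ 0&1&c\\ 0&0&1\end{pmatrix},
\qquad c\bar c+d+\bar d=0,
\]
and the norm $E\to E_0$ is onto, by the vanishing of $H^1$ for the norm one
torus. Multiplying on either side by a lower unitriangular matrix does not change
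the upper right entry. So the antidiagonal matrix $m(u_d)$ has upper right entry
$d$, and $m(u_d)m(u_1)^{-1}=m(u_d)m(u_1^{-1})$ is the diagonal element with upper
left entry $d$.
\end{proof}

\begin{Remark}
Step b) in the proof of Proposition \ref{main} says that $\nu$ identifies
$(N(L)\cap G(L)_1)/T(L)_1$ with $\Waf$. This is the exact sequence
\[
1\longrightarrow\Waf\longrightarrow N(L)/T(L)_1\longrightarrow\pi_1(G)_I
\longrightarrow 1
\]
for the Iwahori--Weyl group. In \cite{HR} it is Lemma 14, and it comes after the
proposition. Proving it first is what makes the reductions unnecessary.
\end{Remark}

\begin{Remark}[Sources]
Deducing connectedness from the fixers in an affine reflection group is a
classical method. Steinberg used it for centralizers in simply connected groups
(\cite{St1}, \S 8), and it underlies the simply connected case in \cite{BTII},
4.6.32; compare also 5.2.11 and 5.2.12 there. Here it is applied directly inside
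the kernel of $\kappa_G$. Lemma \ref{rankone} is a form of Steinberg's
generation lemma (\cite{St2}, Lemma 64).

In the proof of Lemma \ref{torus}, part b) is the usual argument with induced
tori, comp.~\cite{Ko}, \S 7 and the notes at the end of \cite{R}. Part a)
combines two known devices. Extensions of $T$ by a split torus are used in
\cite{BG} to compute the component group of $\mathcal T$. Extending
$\Gm$-torsors over a connected N\'eron model is the idea behind Grothendieck's
pairing on component groups (\cite{SGA}, Exp.~VIII).
\end{Remark}

\begin{Remark}[The residue field]\label{perfect}
In \cite{HR} the field $L$ is only said to be strictly henselian. Perfectness of
its residue field is implicit in the appeal to Steinberg's theorem, and it
already follows from the existence of a functorial surjective $\kappa$.

Indeed, suppose that the residue field has characteristic $p$ and that the
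residue of $c\in O_L$ is not a $p$-th power. Then $E=L[X]/(X^p-\varpi X-c)$ is a
separable field extension with $v(N_{E/L}E^\times)=p\mathbb Z$. The norm
${\rm Res}_{E/L}\Gm\to\Gm$ is bijective on coinvariants of cocharacters, so
$\kappa_{\Gm}$ would map $N_{E/L}E^\times$ onto $\mathbb Z$. This is impossible.
The group $O_L^\times$ is $\ell$-divisible for primes $\ell\neq p$, so every
homomorphism $L^\times\to\mathbb Z$ is a multiple of $v$. Thus Proposition
\ref{main} has the same generality as the result of \cite{HR}.
\end{Remark}

\end{document}
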